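\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cn}{cn}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{\bf Time-periodic generation of upstream solitons in the forced Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

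\begin{document}
\maketitle

\begin{abstract}
A steady obstacle in a shallow stream near the critical speed sends solitary waves upstream at regular intervals. The forced Korteweg--de Vries equation reproduces this numerically, but the existence of a time-periodic solution of this kind has remained unproved. We construct such solutions. They converge exponentially to an outgoing cnoidal wave upstream and are supercritical downstream. For a class of obstacles that contains the point obstacle, they branch off the steady hydraulic fall at an explicit Froude number, and we compute their leading term. When the obstacle has a long upstream slope, we obtain trains of finite amplitude, with elliptic modulus as close as we wish to any number in $(0,1)$. In particular, there are smooth compactly supported obstacles that emit arbitrarily well separated solitons periodically, and others that emit a periodic train at exact resonance.
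\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the forced Korteweg--de Vries (fKdV) equation
\begin{equation}\label{fkdv}
q_t-6qq_x+q_{xxx}=F'(x),
\end{equation}
where the obstacle $F$ has compact support and does not depend on time. In fluid mechanics it is written as
\[
A_t+\Delta A_X-6AA_X-A_{XXX}=F_X,
\]
where $A$ is the surface elevation and the \emph{detuning} $\Delta$ is proportional to the Froude number minus one. The substitution $x=-X$, $q=\Delta/6-A$ gives \eqref{fkdv}. Thus upstream means $x\to+\infty$, and the undisturbed stream is $q=\Delta/6$. Linear waves of wavenumber $\zeta$ on a constant level $q$ have group velocity $-6q-3\zeta^2$. A positive level is therefore supercritical: it carries all of them downstream.

Equation \eqref{fkdv} models shallow or stratified flow over topography, and ships in shallow channels. Its best known feature is that steady forcing can produce a periodic response. Wu and Wu \cite{WW} found numerically that a disturbance moving near the critical speed emits one solitary wave after another in the upstream direction. The effect was computed for \eqref{fkdv} by Akylas \cite{Ak}, Cole \cite{Co}, Grimshaw and Smyth \cite{GS} and Wu \cite{Wu}, and compared with experiments in \cite{LYW}.

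A regular procession of solitons is a cnoidal wave. For $e_1<e_2<e_3$ it is given by
\begin{equation}\label{cnoidal}
Q=e_1+e_2+e_3-2\mu,\qquad \mu=e_2+(e_3-e_2)\cn^2\big(\kappa(x-st-x_0)\,|\,m\big),
\end{equation}
where $\kappa^2=e_3-e_1$, $m=(e_3-e_2)/\kappa^2$ and $s=-2(e_1+e_2+e_3)$. Its wavenumber is $k=\pi\kappa/\mathbf K(m)$ and its frequency is $\omega=ks$. The spectrum of $-\partial_x^2+Q$ is $[e_1,e_2]\cup[e_3,\infty)$. As $m\to1$, the wave becomes a sequence of separated solitons on the level $e_3$.

The existing theory of the phenomenon is numerical or formal. For wide obstacles, Grimshaw and Smyth \cite{GS,Sm} joined a steady hydraulic flow to undular bores of Gurevich--Pitaevskii type \cite{GP}. Wu \cite{Wu} and Camassa and Wu \cite{CW} related the emission to the instability of forced steady waves. More recently, Keeler and Blyth \cite{KB} found numerical evidence for a periodic orbit in the full water wave problem. Exact results are available for steady flows \cite{Mi,CWZ}, for well-posedness \cite{BZ}, and for the response to time-periodic boundary data \cite{BL}, where the frequency is imposed from outside. As far as we know, there is no steady obstacle for which a time-periodic solution generating an upstream train has been proved to exist.

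\paragraph{Description of results.}
We prove that such solutions exist. Three difficulties have to be met. The frequency is an unknown. Every harmonic can radiate downstream without decay. Finally, a train of solitons is not a small perturbation of a steady flow.

Let $\av{\cdot}$ denote the average over a period, and put $\Var Q=\av{Q^2}-\av{Q}^2$, $\bar\mu=\av\mu$ and $R(\lambda)=\prod_j(\lambda-e_j)$. The Whitham velocities of $Q$ are
\[
v_j=s-\frac{4R'(e_j)}{e_j-\bar\mu},\qquad j=1,2,3.
\]
We call $Q$ \emph{outgoing} if $v_1,v_2>0>v_3$, and \emph{balanced} if $s\Var Q=2\av{Q_x^2}$.

\begin{defi}\label{defrad}
A \emph{radiating flow with detuning $\Delta$} is a bounded, continuous, time-periodic distributional solution $q$ of \eqref{fkdv} with the following properties.
\begin{enumerate}
\item There is an outgoing cnoidal wave $Q$ with $e_3=\Delta/6$ such that $\sup_t|q-Q|\to0$ exponentially as $x\to+\infty$.
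\item $\liminf_{x\to-\infty}\inf_t q(x,t)>0$.
\end{enumerate}
\end{defi}

These are radiation conditions. In modulation theory, (1) says that the soliton band $[e_1,e_2]$ is carried away from the obstacle, and that only the undisturbed level is carried towards it. Such a train is joined to the undisturbed stream by a Gurevich--Pitaevskii fan lying in $x/t\ge v_2>0$. Condition (2) rules out waves arriving from downstream.

Our obstacles are built from steady flows.

\begin{defi}
Let $b_1\ge b>0$. A Lipschitz function $V(x)$ is an \emph{admissible fall} if:
\begin{itemize}
\item[(H1)] $V$ is nonincreasing, $V=-b$ for $x\ge0$, $V\to b_1$ exponentially as $x\to-\infty$, and $F_0:=V''-3V^2+3b_1^2$ vanishes near $-\infty$;
\item[(H2)] the solution of $u''-6Vu=6b$ that equals $1$ for $x\ge0$ is unbounded.
\end{itemize}
\end{defi}

Then $V$ is a steady solution of \eqref{fkdv} with $F=F_0$, and $F_0$ equals $F_+:=3(b_1^2-b^2)$ for $x>0$. Condition (H2) is a nondegeneracy condition on the upstream level. We set
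\[
k_b=\sqrt{2b},\qquad \omega_b=2k_b^3 .
\]
These are the wavenumber and frequency at which the group velocity on the level $-b$ vanishes.

\paragraph{Onset of the emission.}
If $b_1=b$, then $F_0$ has compact support and $V$ is its hydraulic fall.

\begin{thm}\label{T1}
Let $V$ be an admissible fall with $b_1=b$, and let $F=F_0$. For every sufficiently small $\delta>0$ there is a radiating flow with detuning $\Delta=-3b+\delta$. Uniformly in $x$ and $t$, it behaves as follows.
\begin{enumerate}
\item For $x\le0$, $q=V+O(\delta^2)$.
\item For $x\ge0$,
\begin{equation}\label{profile}
q=-b-\frac\delta3\tanh\Big(\frac{\delta x}{6k_b}\Big)\sin(kx-\omega t)+O(\delta^2),
\end{equation}
where $k=k_b+O(\delta^2)$ and $\omega=\omega_b+O(\delta^2)$.
\end{enumerate}
\end{thm}

\paragraph{Trains of arbitrary modulus.}
If $b_1>b$, we bring the obstacle down to zero along a long slope. Fix $f:\R\to[0,1]$ with $f=0$ on $(-\infty,1]$ and $f=1$ on $[2,\infty)$. Assume that for each $\varsigma>1$ there is $C$ with $\sup|f^{(n)}|\le C^{n+1}(n!)^\varsigma$ for all $n$. Such functions exist by the Denjoy--Carleman theorem. Put
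\begin{equation}\label{Feps}
F_\eps(x)=F_0(x)-F_+f(\eps x).
\end{equation}

\begin{thm}\label{T2}
Let $b_1>b>0$.
\begin{enumerate}
\item Up to translation there is exactly one balanced wave $Q_*$ with frequency $\omega_b$ and $\av{Q_*^2}=b_1^2$. As $b_1/b$ increases from $1$ to $\infty$, its modulus increases continuously from $0$ to $1$, and $e_3/b_1$ goes from $-\frac12$ to $1$.
\item Let $V$ be an admissible fall with these levels, and let $\delta>0$. For all sufficiently small $\eps$, the obstacle $F_\eps$ has a radiating flow whose upstream train has band edges within $\delta$ of those of $Q_*$. Moreover $|q-V|<\delta$ for $x\le0$.
\end{enumerate}
\end{thm}

The hypotheses can be checked by hand for point obstacles. Let $\delta_0$ be the Dirac mass at the origin.

\begin{thm}\label{T3}
For all $b_1\ge b>0$ there is an admissible fall with
\begin{equation}\label{point}
F_0=P\delta_0+F_+\mathbf 1_{x>0},\qquad P=(b+b_1)\sqrt{2(2b_1-b)}.
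\end{equation}
\begin{enumerate}
\item Theorem \ref{T1} applies to $F=P\delta_0$ for every $P>0$. The threshold is $\Delta=-\frac32P^{2/3}$.
\item Let $b_1>0$ and $-3b_1<\Delta<6b_1$. For all sufficiently small $\eps$ there is $b\in(0,b_1)$ such that the obstacle \eqref{Feps}, \eqref{point} has a radiating flow with detuning exactly $\Delta$. This includes the resonant value $\Delta=0$.
\item All of this remains true when $\delta_0$ and the step are smoothed by a sufficiently narrow nonnegative mollifier, up to small changes in $P$ and in the threshold.
\end{enumerate}
\end{thm}

\begin{rmk}
Hydraulic theory assigns the downstream level $b_1=\sqrt{F_m/3}$ to a wide obstacle of height $F_m$. The interval in Theorem \ref{T3}(2) then reads $-\frac12\sqrt{12F_m}<\Delta<\sqrt{12F_m}$. This is the range in which \cite{GS,Sm} predict an upstream wave train attached to the obstacle.
\end{rmk}

\begin{rmk}
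Balanced waves appear because the mean flux of wave action is independent of $x$ for any steady obstacle. Our flows radiate little downstream, so this flux is almost zero upstream too.
\end{rmk}

\begin{rmk}
We treat $x$ as the evolution variable, as in Kirchg\"assner \cite{Ki} and in the theory of defects of Sandstede and Scheel \cite{SS}. The dark breathers of Section \ref{secbr} are known \cite{KM,HMP,BJT}. Locating the zeros of a normalized differential through its vanishing gap integrals is an argument of Levermore \cite{Le}, used for soliton gases in \cite{BWYZ}. The variation of such differentials follows \cite{FFM}. The Floquet solutions in Appendix \ref{appB} are those of Bottman and Deconinck \cite{BD}, and the optimal truncation in Appendix \ref{appC} is Neishtadt's method \cite{Ne}.
\end{rmk}

Section \ref{sec2} collects the exact solutions that we need. Theorem \ref{T1} is proved in Section \ref{sec3} and Theorem \ref{T2} in Section \ref{sec4}. Appendix \ref{appA} treats point obstacles. Appendices \ref{appB} and \ref{appC} contain two estimates used in Section \ref{sec4}.

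These are existence theorems. We do not prove that the flows are stable, or that they are reached from an undisturbed initial state. Nor do we cover the whole range of $\Delta$ with one fixed obstacle. For a general wide hump we expect that this requires the analysis of a Painlev\'e II layer at the point where the train is born.

\section{Cnoidal trains and stationary dark breathers}\label{sec2}

Where $F$ is constant, \eqref{fkdv} is the compatibility condition of
\begin{equation}\label{lax}
-\psi_{xx}+q\psi=\lambda\psi,\qquad \psi_t=(2q+4\lambda)\psi_x-q_x\psi .
\end{equation}

\subsection{Outgoing and balanced waves}

The function $\mu$ in \eqref{cnoidal} satisfies $\mu_x^2=-4R(\mu)$ and $\mu_{xx}=-2R'(\mu)$. For a point $(\lambda,y)$ of the elliptic curve $y^2=-R(\lambda)$, the Bloch solution of \eqref{lax} with $q=Q$ is given by
\begin{equation}\label{bloch}
\psi^2=(\lambda-\mu)\exp\Big(2y\int^{x-st}\frac{dx'}{\lambda-\mu}+8yt\Big).
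\end{equation}
We recall the standard properties of its Floquet exponent $\mathsf p$ in $x$ \cite{FFM}. One has $d\mathsf p=-(\lambda-\bar\mu)\,d\lambda/(2y)$. This differential has period $0$ on the cycle $\mathfrak a$ around the gap $[e_2,e_3]$, and period $\pm ik$ on the cycle $\mathfrak b$ around $[e_1,e_2]$. The function $\re\mathsf p$ is single-valued and vanishes exactly over the spectrum. Define
\begin{equation}\label{Omega}
\Omega=-2\,d(4y-s\mathsf p)=\frac{G(\lambda)}y\,d\lambda,\qquad G(\lambda)=4R'(\lambda)-s(\lambda-\bar\mu),
\end{equation}
so that $G(e_j)=(\bar\mu-e_j)v_j$. Define also the fluxes
\[
B=3\av{Q^2},\qquad I=s^2\Var Q-2s\av{Q_x^2}.
\]

\begin{lem}\label{coord}
\begin{enumerate}
\item $Q$ is outgoing if and only if $G(e_2),G(e_3)>0$. In that case $s>0$ and $G>0$ on the spectrum. Balanced waves are outgoing.
\item On the set of outgoing waves, $(\omega,I,B)$ are local analytic coordinates, and in these coordinates
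\begin{equation}\label{whitham}
\partial e_j/\partial B=-1/v_j .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
From $\mu_{xx}=-2R'(\mu)$ we get
\begin{equation}\label{orth}
\av{G(\mu)}=0,\qquad 4s\av{\mu G(\mu)}=4s\big(2\av{\mu_x^2}-s\Var\mu\big)=-I .
\end{equation}
So the convex quadratic $G$ is negative somewhere in the gap. If it is positive at both ends, it is positive on the whole spectrum. Also $s>v_2$. For a balanced wave, $G(\mu)$ is orthogonal to $1$ and $\mu$, so $G$ changes sign twice inside the gap. This proves (1).

By \eqref{Omega} and \eqref{orth},
\[
\oint_{\mathfrak a}\Omega=0,\qquad \oint_{\mathfrak b}\Omega=\pm2i\omega,\qquad \oint_{\mathfrak a}\lambda\Omega=\pm\frac{\pi I}\omega .
\]
Expanding at infinity and using $\av{R'(\mu)}=0$, we find
\[
G/\sqrt R=12\lambda^{1/2}+\tfrac12B\lambda^{-3/2}+O(\lambda^{-5/2}).
\]
Consider a variation $\dot e_j$ with $\dot\omega=\dot I=0$. The derivative $\dot\Omega$ at fixed $\lambda$ is odd in $y$ and regular at infinity. It has at most double poles at the $e_j$, no residues and no periods. Hence $\dot\Omega=d\phi$ with $\phi=(c_1\lambda+c_0)/y$. The expansion gives $c_1=-\dot B$. The condition $\oint_{\mathfrak a}\phi\,d\lambda=-\oint_{\mathfrak a}\lambda\dot\Omega=0$ gives $c_0=\bar\mu\dot B$. Comparing the poles at $e_j$ yields
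\[
G(e_j)\,\dot e_j=(e_j-\bar\mu)\dot B .
\]
Thus $\dot B=0$ forces $\dot e_j=0$, and (2) follows.
\end{proof}

Write $2\av{Q_x^2}/\Var Q=\kappa^2\hat s(m)$. The function $\hat s$ is positive and continuous on $[0,1]$. The limiting profiles $\cos^2$ and $\operatorname{sech}^2$ give $\hat s(0)=8$ and $\hat s(1)=8/5$. Let $d=e_3-e_2$, and measure the imbalance by the number $\beta$ in $s=\kappa^2\hat s(m)+\beta d$. Then
\begin{equation}\label{mb}
\omega=\frac{\pi\kappa^3(\hat s(m)+\beta m)}{\mathbf K(m)},\qquad 6e_3=2(1+m)\kappa^2-s,\qquad I=s\beta d\Var Q .
\end{equation}
For small $\beta$, the triple $(m,\beta,\omega)$ therefore determines the band edges, continuously up to $m=0$.

\begin{proof}[Proof of Theorem \ref{T2}(1)]
The balanced waves of frequency $\omega_b$ form a regular curve parametrized by $m\in(0,1)$. By Lemma \ref{coord}, $B$ is strictly monotone along it. As $m\to0$, \eqref{mb} gives $e_1\to-b$ and $e_2,e_3\to-b/2$, so $B\to3b^2$. As $m\to1$, it gives $\kappa\to\infty$, $e_3\sim\frac25\kappa^2$ and $B\sim3e_3^2$. By scaling, $m$ and $e_3/b_1$ depend only on $b_1/b$.
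\end{proof}

\begin{lem}\label{arc}
Let $b_1>b$ and $\delta>0$. Let $Q_0$ be a cnoidal wave for which $m+|\beta|+|\omega-\omega_b|$ is sufficiently small, and let $B_0=B(Q_0)$. Then $Q_0$ is the initial point of an analytic arc $Q^B$, $B_0\le B\le B_0+F_+$, of outgoing waves with constant $\omega$ and $I$. The band edges of its end point are within $\delta$ of those of $Q_*$.
\end{lem}

\begin{proof}
Fix $m_1<1$ larger than the modulus of $Q_*$. We have $G=G_0-\beta d(\lambda-\bar\mu)$, where $G_0(\mu)$ is orthogonal to $1$ and $\mu$. The ratios $G_0(e_2)/d^2$ and $G_0(e_3)/d^2$ are positive continuous functions of $m\in[0,1)$. So there is $\beta_1>0$ such that all waves with
\[
0<m\le m_1,\qquad |\beta|\le\beta_1,\qquad |\omega-\omega_b|\le\beta_1
\]
are outgoing, and those with $m=m_1$ have $B>3b_1^2+\beta_1$. In this set $d\asymp m$ and $|I|\asymp|\beta|d^3$.

Solve \eqref{whitham} starting from $Q_0$. Then $d$ increases and $I$ is constant. Hence $m$ stays away from $0$ and $|\beta|\le C|\beta(Q_0)|$. The solution thus remains in a compact part of the above set until $B=B_0+F_+$. At that point $(\beta,\omega,B)$ is close to $(0,\omega_b,3b_1^2)$, which gives the last claim.
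\end{proof}

\subsection{Stationary dark breathers}\label{secbr}

From now on $\theta=\omega t\in\mathbb T=\R/2\pi\mathbb Z$. For $z=(z_0,z_1)\in\R\times\C$ let
\[
\varphi_z=z_0+\re\big(z_1e^{i(k_bx-\theta)}\big).
\]

\begin{lem}\label{breather}
For small $a>0$ and $|z|\le b$ there are a smooth time-periodic solution $S$ of the unforced equation and a cnoidal wave $Q_0$, with a common frequency $\omega$. They depend continuously on $(a,z)$ and have the following properties.
\begin{enumerate}
\item $S+b=O(a)$ on $\R$, $S-Q_0=O(e^{-cax})$ for $x\ge0$, and $S=-b+a\varphi_z+O(a^2)$ for $0\le x\le1$. The same bounds hold for derivatives.
\item For $Q_0$ we have $m=O(a)$, $\beta=O(|z|+a)$ and $|\omega-\omega_b|+|k-k_b|=O(a|z|+a^2)$. The edge $e_3$ is real analytic in $(a,z)$ up to $a=0$, and
\begin{equation}\label{e3}
6e_3=-3b+24ba\big(1+O(|z|+a)\big).
\end{equation}
\item If $z=O(a)$, then $S=-b-8ba\tanh(2k_bax)\sin(kx-\theta)+O(a^2)$ uniformly on $\R$.
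\end{enumerate}
\end{lem}

\begin{proof}
Let $\vartheta_j$ be the Jacobi theta functions with nome $a$, and let $\wp=c_0-(\log\vartheta_1)''$, where $c_0=\vartheta_1'''(0)/(3\vartheta_1'(0))$ \cite{WhW}. For $0<\alpha<\pi/2$ put
\[
\gamma=(\log\vartheta_4)'(\alpha)=4a\sin2\alpha+4a^2\sin4\alpha+O(a^3),\qquad s=-2\,\partial_\alpha^2\gamma/\gamma .
\]
The function $2\wp(x)$ is a stationary solution of the unforced equation. Let $\varpi=\alpha-\frac i2\log a$. At $\lambda=-\wp(\varpi)$, Hermite's solutions of \eqref{lax} are
\[
\psi_\pm=\frac{\vartheta_4(x\pm\alpha)}{\vartheta_1(x)}\,e^{\mp\gamma(x+st)} .
\]
Indeed, $\partial_x\log\psi_\pm=\frac12(\wp'(x)\mp\wp'(\varpi))/(\wp(x)-\wp(\varpi))$, so \eqref{lax} gives $\partial_t\log\psi_\pm=\mp2\wp'(\varpi)=\pm2\partial_\alpha^2\gamma$.

Apply the Darboux transformation $q\mapsto q-2\partial_x^2\log\psi$ with $\psi=e^{-y_0}\psi_++e^{y_0}\psi_-$, and then a Galilean boost with speed $s$. The result is the smooth solution
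\[
\hat S=\hat c-2\partial_x^2\log\Big[e^{-\gamma x-y_0}\vartheta_4(x-st+\alpha)+e^{\gamma x+y_0}\vartheta_4(x-st-\alpha)\Big],\qquad \hat c=2c_0-\frac s6 .
\]
It is periodic in $t$ with frequency $2s$. As $x\to+\infty$ it converges at the rate $e^{-2\gamma x}$ to a cnoidal wave with $k=2$ and $m=16a+O(a^2)$. We have
\[
s=8+48a\cos2\alpha+O(a^2),\qquad \hat c=-2-8a\cos2\alpha+O(a^2).
\]
Since $\vartheta_4(x)=1-2a\cos2x+O(a^4)$, we also have, uniformly in $x$,
\[
\hat S=\hat c-16a\re\Big[\big(\cos2\alpha-i\sin2\alpha\tanh(\gamma x+y_0)\big)e^{2i(x-st)}\Big]+O(a^2).
\]
For the limiting wave, $\kappa^2\hat s=8+O(a^2)$. Hence $\beta=3\cos2\alpha+O(a)$ and, by \eqref{mb}, $6e_3=-6+48a(1-\cos2\alpha)+O(a^2)$.

Now choose $\alpha$, $y_0$ and $\sigma>0$ so that
\[
z_1=-8b(\cos2\alpha-i\sin2\alpha\tanh y_0),\qquad \sigma^2\hat c=-b+az_0,
\]
and set $S(x,t)=\sigma^2\hat S(\sigma x,\sigma^3t)$. Since $\sigma^2=b/2+O(a|z|+a^2)$, all the claims follow.
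\end{proof}

\section{Periodic flows near the hydraulic fall}\label{sec3}

For functions of $(x,\theta)$ write
\[
\cN(q)=\omega q_\theta+q_{xxx}-3(q^2)_x,\qquad \cL_Wh=\omega h_\theta+h_{xxx}-6(Wh)_x .
\]
Let $\mathcal H=H^{2/3}(\mathbb T)$, which is an algebra. For $\eta>0$ let $E^j_\eta$ be the space of real $h$ with $e^{\eta x}h\in H^j(\R;\mathcal H)$. Then $\|h(x)\|_{\mathcal H}\le Ce^{-\eta x}\|h\|_{E^1_\eta}$. The weight excludes waves arriving from upstream. Fix a smooth function $\chi$ with $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge1$.

\subsection{The linearized problem}

Let $D=i\zeta-\eta$ with $\zeta\in\R$ and $\eta$ small. For $n\in\mathbb Z$,
\begin{equation}\label{symbol}
|D^3+in\omega|\ge c\eta^3\big(1+\zeta^2+|n|^{2/3}\big).
\end{equation}
This is clear if $n=0$ or $|n|\omega\ge2|D|^3$. In the remaining case $|\zeta|\ge\eta$ and $|n|^{2/3}\le C\zeta^2$, and we use $\re D^3=\eta(3\zeta^2-\eta^2)$. Consequently
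\begin{equation}\label{free}
\|\cL_0^{-1}\|_{E^{-1}_\eta\to E^1_\eta}\le C\eta^{-3}.
\end{equation}
Together with $|D|^3\le|D^3+in\omega|+|n|\omega$, the bound \eqref{symbol} also shows that $h=\cL_0^{-1}r$ satisfies
\begin{equation}\label{gain}
\|e^{\eta x}\partial_x^jh\|_{L^2(\R;H^{1-j/3})}\le C_\eta\|r\|_{E^{-1}_\eta},\qquad j=0,1,2 .
\end{equation}

On the harmonic $e^{in\theta}$, the operator $\cL_V$ acts as $L_nu=u'''-6(Vu)'+in\omega u$. Take $\omega=\omega_b$. The characteristic roots $\nu=i\zeta$ are given by
\[
\zeta^3-3k_b^2\zeta=2nk_b^3\quad\text{at }+\infty,\qquad \zeta^3+6b_1\zeta=n\omega\quad\text{at }-\infty .
\]
At $+\infty$ all three roots $\nu$ are imaginary if $|n|\le1$. In every other case there is one imaginary root and one root on each side of the imaginary axis. Fix a small $\eta_0>0$ such that all the roots off the axis have $|\re\nu|>2\eta_0$. For $\tau\in\R\times\C$ put
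\[
\Gamma\tau=\cL_V(\chi\varphi_\tau)\big|_{\omega=\omega_b}.
\]
This function is supported in $0\le x\le1$.

\begin{lem}\label{linear}
For $\omega$ near $\omega_b$ and $r\in E^{-1}_{\eta_0}$, the equation $\cL_Vh=r+\Gamma\tau$ has a unique solution $(h,\tau)\in E^1_{\eta_0}\times\R\times\C$. The solution operator is uniformly bounded and strongly continuous in $\omega$.
\end{lem}

\begin{proof}
By \eqref{symbol}, $(\partial_x^3+in\omega)^{-1}\partial_x$ has norm $O(|n|^{-1/3})$ on $e^{-\eta_0x}L^2$. A Neumann series therefore handles all large $|n|$ uniformly. For the finitely many other harmonics it suffices to prove invertibility at $\omega=\omega_b$.

The operator $L_n:e^{-\eta_0x}H^2\to e^{-\eta_0x}H^{-1}$ is Fredholm. Its index is the number of roots with $\re\nu<-\eta_0$ at $+\infty$ minus the same number at $-\infty$ \cite{Pa}. So the index is $-1$ for $|n|\le1$ and $0$ for $|n|\ge2$. For $|n|\le1$, an element of the kernel vanishes on $x>0$, hence everywhere. It remains to show that $\Gamma$ spans the cokernels for $|n|\le1$, and that the kernel is trivial for $|n|\ge2$. In other words, we must exclude nonzero solutions of $L_nu=0$ that are $O(e^{\eta_0|x|})$ at $-\infty$ and satisfy one of the following:
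\begin{itemize}
\item[(a)] $n=0$ and $u=1$ for $x>0$;
\item[(b)] $n=-1$ and $u=e^{ik_bx}$ for $x>0$;
\item[(c)] $|n|\ge2$ and $u$ decays exponentially at $+\infty$.
\end{itemize}
Since $V\to b_1$ exponentially, such a solution equals $ce^{i\zeta x}$, with $\zeta$ real, plus an exponentially small term as $x\to-\infty$. In particular it is bounded, so (H2) excludes (a).

In cases (b) and (c) put $j=6Vu-u''$, so that $j'=in\omega u$. The quantity
\[
|j|^2+2\re\big(in\omega\,u\,\overline{u'}\big)
\]
is independent of $x$. It vanishes at $+\infty$; in case (b) it equals $4k_b^4-2\omega_bk_b=0$. At $-\infty$ it equals
\begin{equation}\label{positive}
|c|^2(6b_1+\zeta^2)(6b_1+3\zeta^2).
\end{equation}
Hence $c=0$ and $u$ decays at $-\infty$. Next, $\re(\bar uL_nu)=0$ reads
\[
\Big(\re(\bar uu'')-\tfrac12|u'|^2-3V|u|^2\Big)'=3V'|u|^2 .
\]
The bracket vanishes at both ends; in case (b) it equals $-\frac32k_b^2+3b=0$ for $x>0$. Thus $\int V'|u|^2=0$. By (H1), $u$ vanishes on a set of positive measure. At an accumulation point of this set $u=u'=u''=0$, so $u\equiv0$.
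\end{proof}

\subsection{The nonlinear problem}

The extra forcing $g$ in the next statement is needed only in Section \ref{sec4}.

\begin{pro}\label{core}
There is a constant $K$ with the following property. Let $a>0$ be small, let $|z|\le b$, and let $S$ and $\omega$ be as in Lemma \ref{breather}. Let $g$ be supported in $x\ge1$, with $\|g\|_{E^{-1}_{\eta_0}}\le a^2$. Then there is $(h,\tau)$ such that $q_1=V+\chi\cdot(S+b)+h$ solves
\begin{equation}\label{coreeq}
\cN(q_1)=F_0'+g+\Gamma\tau,
\end{equation}
and
\begin{equation}\label{corebd}
\|h\|_{E^1_{\eta_0}}+\sup_{x\in\R}\|h(x)\|_{\mathcal H}+|\tau-az|\le Ka^2 .
\end{equation}
As an element of $E^1_{\eta_0}\times\R\times\C$, the pair $(h,\tau)$ is uniformly Lipschitz in $g$ and continuous in $(a,z)$.
\end{pro}

\begin{proof}
\emph{Step 1: a truncated equation.}
Let $v=\chi\cdot(S+b)$. The error $\cN(V+v)-F_0'$ is supported in $[0,1]$. By Lemma \ref{breather} it equals $a\Gamma z+\cE_1$ with $\cE_1=O(a^2)$. Let $\Pi$ be the radial retraction of $\mathcal H$ onto the ball of radius $\rho$, applied at each $x$. Consider
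\begin{equation}\label{trunc}
\cL_Vh=g-\cE_1+\partial_x\big(6vh+3(\Pi h)^2\big)+\Gamma(\tau-az).
\end{equation}
The map $h\mapsto6vh+3(\Pi h)^2$ has Lipschitz constant $C(a+\rho)$ on $E^0_{\eta_0}$. If $\rho$ is small, Lemma \ref{linear} and the contraction principle give a solution with $\|h\|_{E^1_{\eta_0}}+|\tau-az|\le Ca^2$ and with the stated dependence on the parameters. It remains to prove $\|h(x)\|_{\mathcal H}\le Ca^2$ near $-\infty$. Then $\Pi h=h$, and \eqref{trunc} is \eqref{coreeq}.

\emph{Step 2: the conserved flux.}
We have $(\Pi h)^2=\phi(x)h^2$ with a factor $\phi$ that does not depend on $\theta$. For $x<0$, equation \eqref{trunc} is the following system for $U=(h,p,j)$:
\[
h_x=p,\qquad p_x=6Vh+3\phi h^2-j,\qquad j_x=\omega h_\theta .
\]
Let $\mathcal X=H^{2/3}\times H^{1/3}\times L^2$. By \eqref{gain}, $e^{\eta_0x}U$ has norm $O(a^2)$ in $H^1(\R_-;\mathcal X)$. The quadratic form
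\[
\cI(U)=\av{j^2+2\omega ph_\theta}
\]
is bounded on $\mathcal X$. It is constant along the solution, because
\[
\frac{d}{dx}\cI(U)=2\omega\av{jh_\theta+(6Vh+3\phi h^2-j)h_\theta+pp_\theta}=0 .
\]
The pairings here are justified by \eqref{gain}.

\emph{Step 3: the downstream bound.}
Consider the linear system with $V=b_1$. On the $n$-th harmonic its eigenvalues are
\[
\nu=i\zeta,\qquad \nu=-\tfrac i2\zeta\pm\sqrt{6b_1+\tfrac34\zeta^2},\qquad\text{where }\ \zeta^3+6b_1\zeta=n\omega,\quad\zeta\in\R .
\]
The eigenvectors are $(1,\nu,6b_1-\nu^2)$. The eigenvalues are $O((1+|n|)^{1/3})$, and their mutual distances are of exactly this order. So the spectral projections are uniformly bounded in $\mathcal X$. Write $U=U^c+U^h$, where $U^c$ belongs to the imaginary eigenvalues. By \eqref{positive}, $\cI(U^c)\ge c\|U^c\|^2$. Therefore
\begin{equation}\label{coerc}
\|U\|\le C\big(|\cI(U)|^{1/2}+\|U^h\|\big).
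\end{equation}

Choose $x_1<0$ with $|V-b_1|\le\rho$ for $x\le x_1$. There, the terms omitted from the linear system are bounded by $C\rho\|U\|$. Integrate the modes with $\re\nu>0$ from $x_1$ and those with $\re\nu<0$ from $-\infty$. The latter is allowed because $\|U\|=O(e^{\eta_0|x|})$. With \eqref{coerc} and Step 2 we obtain
\[
\|U(x)\|\le C\|U(x_1)\|+C\rho\int_{-\infty}^{x_1}e^{-\sqrt{6b_1}\,|x-x'|}\|U(x')\|\,dx',\qquad x\le x_1 .
\]
Fix $\rho$ so small that the integral operator has norm at most $\frac12$ on both $L^\infty$ and $e^{\eta_0|x|}L^\infty$. Iterating the inequality gives $\sup_{x\le x_1}\|U(x)\|\le2C\|U(x_1)\|$. This is $O(a^2)$, since $x_1$ does not depend on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix a small $r_0>0$. By \eqref{e3}, for $|z|\le r_0$ the equation $6e_3=-3b+\delta$ has a solution $a=a(z)\asymp\delta$ that is continuous in $z$. Apply Proposition \ref{core} with $g=0$. By \eqref{corebd}, the continuous map $z\mapsto z-\tau/a$ sends the ball $|z|\le r_0$ into itself. Brouwer's theorem gives a fixed point. There $\tau=0$ and $|z|\le Ka$, so $q_1$ solves \eqref{fkdv}, and $24ba=\delta+O(\delta^2)$.

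The solution converges exponentially to $Q_0$ as $x\to+\infty$. This wave has $m,\beta=O(a)$, so it is outgoing, as in the proof of Lemma \ref{arc}. The two asymptotic formulae follow from \eqref{corebd} and Lemma \ref{breather}(3). The first of them implies Definition \ref{defrad}(2).
\end{proof}

\section{Soliton trains of arbitrary modulus}\label{sec4}

We now let the small train of Section \ref{sec3} run down the slope. Fix $a$ so small that Proposition \ref{core} holds and gives $|h|<\min(\delta,b_1/2)$, and that Lemma \ref{arc} applies to $Q_0$ for all $|z|\le Ka$. The arcs $Q^B$ obtained in this way fill a compact set of outgoing waves. In this section constants may depend on $a$, but not on $z$ or $\eps$.

\subsection{The modulated train}

Put $B(X)=B_0+F_+f(X)$. The following proposition is proved in Appendix \ref{appC}.

\begin{pro}\label{slow}
Let $\varsigma>1$. For small $\eps$ there is a function
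\[
W(x,\theta)=\mathsf q\big(\eps x,\Theta(x)-\theta\big),\qquad \Theta'(x)=\mathsf k(\eps x),
\]
which depends continuously on $z$, locally uniformly in $x$, and has the following properties.
\begin{enumerate}
\item $(\mathsf q(X,\cdot),\mathsf k(X))$ differs by $O(\eps)$ in $H^4(\mathbb T)\times\R$ from the profile and wavenumber of $Q^{B(X)}$.
\item $W=Q_0$ for $x\le1/\eps$, and $W$ is a translate of $Q^{B_0+F_+}$ for $x\ge2/\eps$.
\item The error $\cE=\cN(W)-(F_\eps-F_0)'$ is supported in $[1/\eps,2/\eps]$, and
\[
\sup_x\|\cE(x)\|_{\mathcal H}\le C\exp(-c\eps^{-1/\varsigma}).
\]
\end{enumerate}
\end{pro}

\subsection{Inversion of the linearized operator}

The outgoing property enters through the next estimate, which is proved in Appendix \ref{appB}.

\begin{pro}\label{frozen}
For any compact set of outgoing waves there are $M\ge1$ and $C$ such that, for all small $\eta>0$,
\begin{equation}\label{resolvent}
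\|\cL_Q^{-1}\|_{E^{-1}_\eta\to E^1_\eta}\le C\eta^{-M}.
\end{equation}
Here $\omega$ is the frequency of $Q$. The inverse is strongly continuous in $Q$.
\end{pro}

From now on $\eta=\eps^{1/(4M)}$.

\begin{lem}\label{patch}
For small $\eps$, the operator $\cL_W$ has a right inverse $\cG:E^{-1}_\eta\to E^1_\eta$ of norm at most $C\eps^{-1/4}$. It is strongly continuous in $z$.
\end{lem}

\begin{proof}
Take cutoffs $\chi_i(x)=\chi_*(\eps^{1/3}x-i)$, $i\in\mathbb Z$, with $\chi_*\in C_c^\infty$ and $\sum\chi_i^2=1$. The support of $\chi_i$ has length $O(\eps^{-1/3})$, and on it the wavenumber varies by $O(\eps^{2/3})$. So on this support $\|W-Q_i\|_{\mathcal H}\le C\eps^{1/3}$, where $Q_i$ is the wave $Q^{B(\eps^{2/3}i)}$ whose phase agrees with $\Theta$ at $x=\eps^{-1/3}i$. For $\cG_0=\sum\chi_i\cL_{Q_i}^{-1}\chi_i$ we have
\[
\cL_W\cG_0-1=\sum_i\Big([\cL_{Q_i},\chi_i]-6\,\partial_x\circ(W-Q_i)\chi_i\Big)\cL_{Q_i}^{-1}\chi_i ,
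\]
where
\begin{equation}\label{comm}
[\cL_Q,\chi_i]h=\partial_x(3\chi_i'h_x)+(\chi_i'''-6\chi_i'Q)h .
\end{equation}
The supports have bounded overlap. Hence $\|\cG_0\|\le C\eps^{-1/4}$ and $\|\cL_W\cG_0-1\|\le C\eps^{1/3-1/4}$. Take $\cG=\cG_0(\cL_W\cG_0)^{-1}$. Strong continuity holds for each term of the sums, and it passes to the sums and to the Neumann series by the uniform bounds.
\end{proof}

\subsection{Matching the train to the obstacle}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Choose $\varsigma>1$ with $1/\varsigma>1-1/(4M)$. The smallness of $\cE$ then beats the weight $e^{2\eta/\eps}$, and
\[
\|\cE\|_{E^{-1}_\eta}\le\exp(-\eps^{-2/3}).
\]
Let $\ell=\eps^{-1/4}$ and $\rho_\eps=\exp(-\eps^{-1/2})$. Let $\mathcal B$ be the set of $r\in E^{-1}_\eta$ supported in $x\ge\ell$ with $\|r\|\le\rho_\eps$. For $r\in\mathcal B$ define
\[
u=\chi(x-\ell)\,\cG r,\qquad g=r-\cL_Wu .
\]
Then $g$ is supported in $[\ell,\ell+1]$. By Lemma \ref{patch} and \eqref{comm},
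\begin{equation}\label{ug}
\|u\|_{E^1_\eta}\le C\eps^{-1/4}\|r\|,\qquad \|g\|_{E^{-1}_{\eta_0}}\le C\eps^{-1/4}e^{\eta_0\ell}\|r\|\le a^2 .
\end{equation}
Let $q_1$ and $\tau$ be given by Proposition \ref{core} for this $g$. For $x\ge1$ we have $\|q_1-Q_0\|_{\mathcal H}\le Ce^{-cx}$.

Put $w=W-Q_0$, which is bounded and supported in $x\ge1/\eps$. Let $q=q_1+w+u$. Since $\cN(Q_0)=0$, expanding the square gives
\[
\cN(q)=\cN(q_1)+\cN(W)+\cL_Wu-\partial_x\big(3u^2+6(q_1-Q_0)(w+u)\big).
\]
Therefore
\begin{equation}\label{glue}
\cN(q)=F_\eps'+\Gamma\tau+r-T(r),\qquad T(r)=-\cE+\partial_x\big(3u^2+6(q_1-Q_0)(w+u)\big).
\end{equation}

We claim that $T$ is a contraction of $\mathcal B$. Clearly $T(r)$ is supported in $x\ge\ell$, and
\[
\|T(0)\|\le\|\cE\|+Ce^{-c/(2\eps)}\le\rho_\eps/2 .
\]
By \eqref{ug} and the Lipschitz dependence of $q_1$ on $g$, the Lipschitz constant of $T$ is at most
\[
C\eps^{-1/2}\rho_\eps+C\eps^{-1/4}e^{-c\ell}+C\eps^{-1/4}e^{\eta_0\ell}\Big(e^{-(\eta_0-\eta)/\eps}+\eps^{-1/4}\rho_\eps\Big).
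\]
The three terms come from $u^2$, from the variation of $u$ in the product, and from the variation of $q_1$. All of them tend to zero with $\eps$, which proves the claim.

The fixed point $r$ depends continuously on $z$, and so does $\tau$. By \eqref{corebd}, the map $z\mapsto z-\tau/a$ sends the ball $|z|\le Ka$ into itself. At a fixed point $\tau=0$, and \eqref{glue} shows that $q$ solves \eqref{fkdv} with $F=F_\eps$.

This solution is bounded, and $q=V+h$ for $x\le0$. As $x\to+\infty$, the difference $q-W=q_1-Q_0+u$ decays exponentially. So $q$ is a radiating flow whose train is a translate of $Q^{B_0+F_+}$. Lemma \ref{arc} completes the proof.
\end{proof}

\appendix

\section{Case analysis: point obstacles}\label{appA}

We prove Theorem \ref{T3}.

\paragraph{The steady flow.}
For $x\le0$ let
\[
V=b_1-3b_1\operatorname{sech}^2\big(\sqrt{3b_1/2}\,(x-x_0)\big),
\]
with $x_0>0$ chosen so that $V(0)=-b$. Then $V$ is decreasing, $V''=3V^2-3b_1^2$, and
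\begin{equation}\label{sep}
V'^2=2(V-b_1)^2(V+2b_1).
\end{equation}
Hence $V'(0-)=-P$, which gives \eqref{point} and (H1). Suppose that the function $u$ in (H2) were bounded. Multiply its equation by $V'$, use $V'''=6VV'$, and integrate over $x<0$. This gives $-V''(0-)=-6b(b+b_1)$. But $-V''(0-)=3(b_1^2-b^2)\ge0$, a contradiction. So (H2) holds. For $b_1=b$ we have $P^2=8b^3$, which proves item (1).

\paragraph{Prescribing the detuning.}
Fix $b_1$ and $\Delta\in(-3b_1,6b_1)$. By Theorem \ref{T2}(1) there are $0<b_-<b_+<b_1$ such that $6e_3(Q_*)-\Delta$ is positive at $b=b_-$ and negative at $b=b_+$. The constructions of Sections \ref{sec3} and \ref{sec4} are uniform and continuous in $b\in[b_-,b_+]$. Let $e(z,b)$ be the top edge of the final train. If $a$ is small, $6e-\Delta$ has the same signs at $b_\pm$ for all $|z|\le Ka$. Apply Brouwer's theorem to
\[
(z,b)\mapsto\big(z-\tau/a,\ \mathrm{pr}(b+6e-\Delta)\big),
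\]
where $\mathrm{pr}$ is the nearest point projection onto $[b_-,b_+]$. The signs exclude fixed points with $b=b_\pm$. So at a fixed point $\tau=0$ and $6e=\Delta$. This proves item (2).

\paragraph{Smoothing.}
Let $\varrho\ge0$ be smooth, of mass one, and supported in $[-l,0]$. Put $J(x)=\int_x^0\varrho$ and $F_0=P\varrho+F_+(1-J)$. Solve
\[
V''=P\varrho-F_+J+3(V^2-b^2)
\]
leftwards from $V(0)=-b$, $V'(0)=0$. Since $J$ is monotone, integration gives $-V'=(P+O(l))J$ on $[-l,0]$. So $V$ is nonincreasing there.

As $l\to0$, the pair $(V,V')(-l)$ tends to $(-b,-P)$, together with its derivatives in the parameters. By the implicit function theorem we can satisfy \eqref{sep} at $x=-l$ by a small change of $P$ that is continuous in $b$. When $b_1=b$ we may instead keep $P$ and change $b$. This gives (H1). Condition (H2) persists by continuity, and item (3) follows. \qed

\section{Proof of \eqref{resolvent}}\label{appB}

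Use the variables $x$ and $\xi=kx-\theta$, in which $Q$ depends only on $\xi$. Take the Fourier--Laplace transform in $x$ along the line $\nu=-\eta+i\rho$, $\rho\in\R$. Then $\partial_x$ becomes $D=\nu+k\partial_\xi$, and the equation $\cL_Qh=g_x$ becomes
\begin{equation}\label{fibre}
(\mathsf a-6Q)h=g,\qquad \mathsf a=D^2-s+s\nu D^{-1}.
\end{equation}
This operator is Fredholm of index zero on $\mathbb T$. We first bound its inverse on $L^2(\mathbb T)$ by a power of $1/\eta$, uniformly in $\rho$. By conjugation we may assume $\rho\ge0$.

\paragraph{Large $\rho$.}
On a Fourier mode, $D=i\zeta-\eta$ and
\[
\im\mathsf a=-\eta\Big(2\zeta+s\frac{\rho-\zeta}{|D|^2}\Big).
\]
Let $\zeta_0=(s\rho)^{1/3}$. Split $h=h_1+h_2$, where $h_1$ contains the modes with $\zeta_0/2\le\zeta\le2\zeta_0$. On these modes $-\im\mathsf a\ge\eta\zeta_0$. On the others $|D\mathsf a|\ge c(|D|^3+\rho)$, and hence
\[
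|\mathsf a|\ge c\rho^{2/3},\qquad |\im\mathsf a|\le C\eta\rho^{-1}|\mathsf a|^2 .
\]
By \eqref{fibre}, $\|\mathsf ah\|\le C(\|h\|+\|g\|)$. Thus $\|h_2\|\le C\rho^{-2/3}(\|h\|+\|g\|)$. Now pair \eqref{fibre} with $h$ and take imaginary parts. The real potential drops out, and we get
\[
\eta\zeta_0\|h_1\|^2\le\|g\|\|h\|+C\eta\rho^{-1}(\|h\|+\|g\|)^2 .
\]
It follows that $\|h\|\le C\eta^{-1}\|g\|$ for $\rho\ge\rho_0$, where $\rho_0$ does not depend on $\eta$.

\paragraph{Bounded $\rho$.}
The operators $L(\nu)=D(\mathsf a-6Q):H^2\to H^{-1}$ form an entire Fredholm family of index zero. If $L(\nu)$ has a kernel, then the equation
\begin{equation}\label{floq}
Y'''-6(QY)'-sY'+s\nu Y=0
\end{equation}
has the Floquet multiplier $e^{2\pi\nu/k}$.

For $\psi$ as in \eqref{bloch}, the function $(\psi^2)_x$ solves the linearized KdV equation. It therefore solves \eqref{floq} when $8y=s\nu$. This relation defines three points of the curve, with multipliers $e^{4\pi\mathsf p/k}$. For large imaginary $\nu$ these three numbers have distinct moduli, so they are all the multipliers of \eqref{floq}. Their symmetric functions are entire in $\nu$, so the same is true for every $\nu$. A kernel of $L(\nu)$ thus gives a point of the curve with
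\[
8y=s\nu,\qquad \re\mathsf p=\tfrac12\re\nu,\qquad\text{and hence}\qquad \re(4y-s\mathsf p)=0 .
\]

If $\nu$ is bounded and $\re\nu$ is small, this point is close to a compact part of the curves lying over the spectrum. The function $\re(4y-s\mathsf p)$ vanishes on these curves. Its gradient does not vanish there, by \eqref{Omega} and Lemma \ref{coord}(1). So it has no other zeros nearby. The point therefore lies over the spectrum, and $\re\nu=0$.

By compactness there is $\eta_1>0$, independent of $Q$, such that $L(\nu)$ is invertible for $0<|\re\nu|\le\eta_1$ and $|\im\nu|\le\rho_0+1$. Near any imaginary $\nu$ in this range and any $Q$, a Lyapunov--Schmidt reduction bounds $\|L(\nu)^{-1}\|$ by $C/|\mathsf d(\nu,Q)|$. Here $\mathsf d$ is a finite determinant, holomorphic in $\nu$ and continuous in $Q$. It has a bounded number of zeros, all of them imaginary. Factoring them out gives $|\mathsf d|\ge c|\re\nu|^{M_1}$. A finite covering then yields the bound $C\eta^{-M_1}$, with some $M_1\ge1$, for all $\rho$.

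\paragraph{Conclusion.}
Differentiating \eqref{fibre} in $\xi$ gives the bound $C\eta^{-2M_1}$ on $H^1(\mathbb T)$, and hence on $\mathcal H$ by interpolation. By Plancherel's theorem, $\cL_Q^{-1}\partial_x$ has the same bound on $E^0_\eta$. Any $r\in E^{-1}_\eta$ equals $g_x$ with $\|g\|_{E^0_\eta}\le C\eta^{-1}\|r\|$. Finally $h=\cL_0^{-1}(r+6(Qh)_x)$, so \eqref{free} gives \eqref{resolvent} with $M=2M_1+4$. Strong continuity follows by dominated convergence. \qed

\section{Error estimate for the modulated train}\label{appC}

We prove Proposition \ref{slow}. The equation $\cN(q)=-\partial_xB(\eps x)$ follows from the system
\[
q_x=p,\qquad p_x=3q^2-j-B,\qquad j_x=\omega q_\theta .
\]
We seek $U=(q,p,j)$ as a function of $X=\eps x$ and $\xi=\Theta-\theta$, with $\av j=0$. Introduce an auxiliary scalar $\varkappa$ and put
\[
\Phi(U,k,\varkappa;B)=\big(kq_\xi-p,\ \ kp_\xi-3q^2+j+B,\ \ kj_\xi+\omega q_\xi+\varkappa j\big).
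\]
The system becomes $\Phi=-\eps U_X$ with $\varkappa=0$. For $\cI(U)=\av{j^2-2\omega pq_\xi}$, integration by parts gives the identity
\begin{equation}\label{noether}
d\cI(U)[\Phi]=2\varkappa\av{j^2}.
\end{equation}
We impose the constraints
\begin{equation}\label{constr}
\cI(U)=I(Q_0),\qquad \av{q\sin\xi}=0 .
\end{equation}
The even profile of $Q^B$, with $p=kq_\xi$, $j=-s(q-\av q)$ and $\varkappa=0$, satisfies $\Phi=0$ and \eqref{constr}.

\paragraph{The frozen problem.}
Linearize $\Phi$ and \eqref{constr} in $(U,k,\varkappa)$ at this solution. We obtain a Fredholm operator of index zero from $(H^4)^3\times\R^2$ to $(H^3)^3\times\R^2$, where the third components have mean zero. We show that its kernel is trivial.

By \eqref{noether}, an element of the kernel has $\dot\varkappa=0$. Then $(\dot q,\dot k)$ solves the linearization of
\[
k^3q_{\xi\xi\xi}-6kqq_\xi-\omega q_\xi=0 .
\]
All nearby solutions of this equation on the line are profiles of cnoidal waves $\tilde Q$ of speed $\omega/k$. Their period in $\xi$ is $2\pi\omega/\omega(\tilde Q)$. So the kernel element is tangent to the family of cnoidal waves, and its periodicity means that the frequency is stationary. The mean of the second component of $\Phi$ gives $\dot B=0$, and the first constraint gives $\dot I=0$. By Lemma \ref{coord}, $\dot k=0$ and $\dot q$ is a multiple of $q_\xi$. Since $q$ is even and monotone on $(0,\pi)$, we have $\av{q_\xi\sin\xi}\ne0$. The second constraint now gives $\dot q=0$, and then $\dot U=0$.

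By the analytic implicit function theorem, the equation $\Phi=Z$ with the constraints \eqref{constr} has a solution $(U,k,\varkappa)=\Psi(B,Z)$. It is analytic on a uniform complex neighbourhood of $[B_0,B_0+F_+]\times\{0\}$.

\paragraph{Iteration.}
Let a prime denote $\partial_X$. Set $U_{-1}=0$ and
\[
(U_n,k_n,\varkappa_n)=\Psi\big(B(X),-\eps U_{n-1}'\big).
\]
At a fixed $X$ use the norms $|u|_\rho=\sum_{i\ge0}\rho^i\|u^{(i)}(X)\|/(i!)^\varsigma$. They are submultiplicative, and
\[
|u'|_{\rho'}\le C(\rho-\rho')^{-\varsigma}|u|_\rho,\qquad 0<\rho'<\rho\le1 .
\]
Fix $\rho$ so small that $|B-B(X)|_\rho$ is small for every $X$. Expanding $\Psi$ in its power series at $(B(X),0)$, we see that $Z\mapsto\Psi(B,Z)$ is bounded and Lipschitz on a fixed small ball in each norm $|\cdot|_{\rho'}$ with $\rho'\le\rho$.

Let $N=\lfloor c_1\eps^{-1/\varsigma}\rfloor$ and $\rho_n=\rho(1-n/(2N))$. If $c_1$ is small, induction on $n\le N$ shows that $|\eps U'_{n-1}|_{\rho_n}\le C\eps N^\varsigma$ stays in that ball, and that
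\[
|U_n-U_{n-1}|_{\rho_n}\le C\eps N^\varsigma|U_{n-1}-U_{n-2}|_{\rho_{n-1}}\le\tfrac12|U_{n-1}-U_{n-2}|_{\rho_{n-1}} .
\]
Hence the residual
\[
\mathsf r=\Phi(U_N,k_N,\varkappa_N;B)+\eps U_N'=\eps(U_N-U_{N-1})'
\]
is $O(2^{-N})$ in $H^3$, together with two derivatives in $X$. Since $\cI(U_N)$ is constant in $X$, \eqref{noether} gives $2\varkappa_N\av{j_N^2}=d\cI(U_N)[\mathsf r]$. So $\varkappa_N=O(2^{-N})$ as well.

Take $\mathsf q=q_N$ and $\mathsf k=k_N$. Item (1) holds because $\eps U'_{N-1}=O(\eps)$. Where $B$ is constant, all the iterates equal the cnoidal wave. This gives item (2) for a suitable choice of $\Theta(0)$. Finally,
\[
\cE=\partial_x^2\mathsf r_1+\partial_x\mathsf r_2-\mathsf r_3+\varkappa_Nj_N,\qquad \partial_x=\eps\partial_X+k_N\partial_\xi,
\]
which gives item (3). \qed

\begin{thebibliography}{99}\small
\bibitem{Ak} T. R. Akylas, On the excitation of long nonlinear water waves by a moving pressure distribution, J. Fluid Mech. 141 (1984), 455--466.
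\bibitem{BJT} M. Bertola, R. Jenkins and A. Tovbis, Partial degeneration of finite gap solutions to the Korteweg--de Vries equation: soliton gas and scattering on elliptic backgrounds, Nonlinearity 36 (2023), 3622--3660.
\bibitem{BWYZ} M. Bertola, D.-S. Wang, P. Yan and D. Zhu, Arbitrary-genus dark soliton gases in the defocusing nonlinear Schr\"odinger hydrodynamics, arXiv:2605.18651.
\bibitem{BL} J. L. Bona and J. Lenells, The KdV equation on the half-line: time-periodicity and mass transport, arXiv:1906.05053.
\bibitem{BZ} J. L. Bona and B.-Y. Zhang, The initial-value problem for the forced Korteweg--de Vries equation, Proc. Roy. Soc. Edinburgh A 126 (1996), 571--598.
\bibitem{BD} N. Bottman and B. Deconinck, KdV cnoidal waves are spectrally stable, Discrete Contin. Dyn. Syst. 25 (2009), 1163--1180.
\bibitem{CW} R. Camassa and T. Y. Wu, Stability of forced steady solitary waves, Philos. Trans. Roy. Soc. London A 337 (1991), 429--466.
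\bibitem{CWZ} J. Chu, Z. Wang and Y. Zhang, Global bifurcation of water-wave fronts generated by surface pressure, arXiv:2609.28024.
\bibitem{Co} S. L. Cole, Transient waves produced by flow past a bump, Wave Motion 7 (1985), 579--587.
\bibitem{FFM} H. Flaschka, M. G. Forest and D. W. McLaughlin, Multiphase averaging and the inverse spectral solution of the Korteweg--de Vries equation, Comm. Pure Appl. Math. 33 (1980), 739--784.
\bibitem{GS} R. H. J. Grimshaw and N. F. Smyth, Resonant flow of a stratified fluid over topography, J. Fluid Mech. 169 (1986), 429--464.
\bibitem{GP} A. V. Gurevich and L. P. Pitaevskii, Nonstationary structure of a collisionless shock wave, Sov. Phys. JETP 38 (1974), 291--297.
\bibitem{HMP} M. A. Hoefer, A. Mucalica and D. E. Pelinovsky, KdV breathers on a cnoidal wave background, J. Phys. A 56 (2023), 185701.
\bibitem{KB} J. S. Keeler and M. G. Blyth, On the stability of fully nonlinear hydraulic-fall solutions to the forced water-wave problem, arXiv:2403.06933.
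\bibitem{Ki} K. Kirchg\"assner, Wave-solutions of reversible systems and applications, J. Differential Equations 45 (1982), 113--127.
\bibitem{KM} E. A. Kuznetsov and A. V. Mikhailov, Stability of stationary waves in nonlinear weakly dispersive media, Sov. Phys. JETP 40 (1975), 855--859.
\bibitem{LYW} S.-J. Lee, G. T. Yates and T. Y. Wu, Experiments and analyses of upstream-advancing solitary waves generated by moving disturbances, J. Fluid Mech. 199 (1989), 569--593.
\bibitem{Le} C. D. Levermore, The hyperbolic nature of the zero dispersion KdV limit, Comm. Partial Differential Equations 13 (1988), 495--514.
\bibitem{Mi} J. W. Miles, Stationary, transcritical channel flow, J. Fluid Mech. 162 (1986), 489--499.
\bibitem{Ne} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984), 133--139.
\bibitem{Pa} K. J. Palmer, Exponential dichotomies and transversal homoclinic points, J. Differential Equations 55 (1984), 225--256.
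\bibitem{SS} B. Sandstede and A. Scheel, Defects in oscillatory media: toward a classification, SIAM J. Appl. Dyn. Syst. 3 (2004), 1--68.
\bibitem{Sm} N. F. Smyth, Modulation theory solution for resonant flow over topography, Proc. Roy. Soc. London A 409 (1987), 79--97.
\bibitem{WhW} E. T. Whittaker and G. N. Watson, A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927.
\bibitem{WW} D.-M. Wu and T. Y. Wu, Three-dimensional nonlinear long waves due to moving surface pressure, Proc. 14th Symposium on Naval Hydrodynamics, 1982.
\bibitem{Wu} T. Y. Wu, Generation of upstream advancing solitons by moving disturbances, J. Fluid Mech. 184 (1987), 75--99.
\end{thebibliography}

\end{document}
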